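\documentclass[10pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\Cfb}{C_{\text{fb}}}

\begin{document}
\title{Optimal Cardinality Bounds for the $Q$-Graph Characterization of Feedback Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sabag, Permuter and Pfister bounded the feedback capacity of a strongly connected unifilar finite-state channel by $\sup I(X,S;Y|Q)$, where $Q$ is the node of an auxiliary graph. Whether some finite graph always makes this bound tight has remained open. We show that the infimum over graphs equals the capacity, that it need not be attained, and we determine the optimal order of convergence. For a channel with $k$ states, a graph with at most $(9/\epsilon)^{k-1}$ nodes comes within $\epsilon$ nats of capacity, and $(80/\sqrt\epsilon)^{k-1}$ nodes suffice if the transitions may be randomized. Neither estimate depends on the channel law or on the input and output alphabets. A single-letter lower bound, given by one convex program, reaches the same accuracy with $(80/\sqrt\epsilon)^{k-1}$ nodes. For every $k\ge2$, a single channel shows that all three exponents are best possible. Finally, the connectivity assumption is removed: the feedback capacity of an arbitrary unifilar channel is characterized for each initial state.
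\end{abstract}

\section{Introduction}
A finite-state channel (FSC) represents memory by a state with finitely many values. It is unifilar if the present state, input and output determine the next state. With feedback and a known initial state, the encoder can then follow the state, while the decoder in general cannot. For strongly connected channels, it was proved in \cite{PCVW} that
\begin{equation}\label{eq:multi}
\Cfb=\lim_{n\to\infty}\ \max_{\{p(x_t|s_{t-1},y^{t-1})\}}\ \frac1n\sum_{t=1}^n I(X_t,S_{t-1};Y_t|Y^{t-1}).
\end{equation}
The $n$th term involves exponentially many variables, and the equivalent dynamic program has a continuum of states.

Sabag, Permuter and Pfister \cite{SPP} replaced the output history by a node $Q$ of a finite graph whose edges are labelled by outputs. Under irreducibility and aperiodicity assumptions, they proved that
\begin{equation}\label{eq:spp}
\Cfb\le\sup_{P_{X|S,Q}}I(X,S;Y|Q),
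\end{equation}
where $(S,Q)$ has its stationary distribution. They also gave a lower bound for BCJR-invariant inputs. Small graphs made \eqref{eq:spp} tight for every channel whose capacity was known, and they noted that a single-letter formula would follow if finite graphs always sufficed.

The bound was later written as a convex program and extended to randomized graphs in \cite{SHP}. A dual bound, based on a finite Markov decision process (MDP), was developed in \cite{HSAP}. These works evaluate a given graph, and good graphs are found by enumeration or simulation. The existence of a cardinality bound is the motivating question of \cite{SHP}, where it is left unanswered. The recent survey \cite{survey} still presents the existence of a tight graph as unresolved.

We answer this question and quantify the answer. Consider strongly connected channels with $k\ge2$ states and graphs with $m$ nodes. In the worst case, the gap between the best bound \eqref{eq:spp} and the capacity is
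\[
\Theta\big(m^{-1/(k-1)}\big)\ \text{ for deterministic graphs},\qquad
\Theta\big(m^{-2/(k-1)}\big)\ \text{ for randomized graphs}.
\]
Thus there is no cardinality bound for exact equality, but there is a universal one for every positive accuracy. We also extend the lower bound of \cite{SPP} so that it converges at the faster of these two rates, and use both bounds to treat channels that are not strongly connected.

The main idea is to compress a dual solution. Such a solution attaches a vector $h_q\in\mathbb R^k$ to each node. In the coordinates $e^{-h_q}$, its constraints are preserved by convex combinations. The nodes can therefore be replaced by a net of a convex set in $\mathbb R^k$, however large the original graph was.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} states the results. Section \ref{sec:examples} presents the channels on which no finite graph is tight. The main theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:concl} concludes. The remaining proofs are in the appendices.

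\section{Notation and Preliminaries}\label{sec:prelim}
All alphabets are finite and logarithms are natural. The binary entropy is $H_2$, and $D$ is relative entropy. Inequalities and functions of vectors are coordinatewise, and a vector is positive if all its entries are. We write $k=|\mathcal S|\ge2$ and $d=k-1$. The uniform probability mass function (pmf) on $\mathcal S$ is $u$, and the point mass at $s$ is $e_s$. We will use the estimate
\begin{equation}\label{eq:count}
\Big|\Big\{i\in\mathbb Z_{\ge0}^d:\textstyle\sum_s i_s\le ad\Big\}\Big|=\binom{\lfloor ad\rfloor+d}{d}\le\big(e(a+1)\big)^d .
\end{equation}

\subsection{Unifilar state channels}
In state $s$, the input $x$ produces an output with law $W_{s,x}=W(\cdot|x,s)$, and the next state is $S^+=f(s,x,Y)$. The input alphabet may depend on $s$; this adds no generality, since inputs can be repeated. Both terminals know the initial state $s_0$, and $\Cfb(s_0)$ is the feedback capacity. The channel is \emph{strongly connected} if each state can be reached from each state with positive probability.

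A \emph{code tree} $\tau$ assigns an input $x_t$ to each $y^{t-1}$, $t\le n$. Let $P_{\tau,s}$ be the resulting law of $Y^n$ from the initial state $s$. A randomized encoder is a random tree $M$. For a fixed initial state $s$,
\begin{equation}\label{eq:tree}
I(M;Y^n)=\sum_{t=1}^n\big[H(Y_t|Y^{t-1})-H(Y_t|X_t,S_{t-1})\big].
\end{equation}
The maximum of \eqref{eq:tree}, denoted by $C_n(s)$, is the maximal sum in \eqref{eq:multi}. It is also the capacity of the memoryless channel $\tau\mapsto P_{\tau,s}$. Put
\[
C_n=\max_sC_n(s),\qquad \bar C=\liminf_{n\to\infty}C_n/n .
\]
Fano's inequality gives $\Cfb(s_0)\le\bar C$. For any joint law of $(M,S_0)$,
\begin{equation}\label{eq:logk}
I(M,S_0;Y^n)\le C_n+\ln k .
\end{equation}

\begin{theorem}[\cite{PCVW}]\label{th:known}
For a strongly connected unifilar FSC, $\Cfb(s)=\lim_n C_n(s)/n$. This value does not depend on $s$, and so $\Cfb=\bar C$.
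\end{theorem}

\subsection{$Q$-graphs}
A \emph{$Q$-graph} $\G$ is a finite set $\mathcal Q$ with a transition kernel $g(q^+|q,y)$. It is \emph{deterministic} if $q^+$ is a function $g(q,y)$, as in \cite{SPP}. We say \emph{randomized} when any kernel is allowed. A pmf $P_{S,Q,X}$ is \emph{stationary} if $(S^+,Q^+)$ has the same law as $(S,Q)$ when $Y\sim W_{S,X}$ and $Q^+\sim g(\cdot|Q,Y)$. The stationary pmfs form a nonempty polytope. As in \cite{SHP}, set
\[
U(\G)=\max_{P_{S,Q,X}\text{ stationary}}I(X,S;Y|Q).
\]
The right side of \eqref{eq:spp} is at most $U(\G)$. The two are equal when the coupled graph on $\mathcal S\times\mathcal Q$ is irreducible, because positive pmfs are then dense in the polytope.

A \emph{certificate of level $\rho$} on $\G$ consists of positive pmfs $R_q$ on $\mathcal Y$ and vectors $h_q\in\mathbb R^{\mathcal S}$ such that, for all $q,s,x$,
\begin{equation}\label{eq:cert}
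\Delta(q,s,x)\triangleq\rho+h_q(s)-D(W_{s,x}\|R_q)-\E\big[h_{Q^+}(S^+)\,\big|\,q,s,x\big]\ge0 .
\end{equation}
This is the inequality form of the Bellman equation in \cite{HSAP}.

\subsection{End components}
We borrow a notion from MDP theory \cite{dA,BK}. An \emph{end component} is a nonempty set $E\subseteq\mathcal S$, with a nonempty set of inputs at each of its states, such that these inputs keep the state in $E$ and the restricted channel is strongly connected. Let $C(E)$ be the feedback capacity of the restricted channel. Define $\kappa(s)=\max\{C(E):s\in E\}$, with $\max\emptyset=-\infty$. A set $T\subseteq\mathcal S$ is \emph{reachable} from $s_0$ if some encoder makes the state visit $T$ with probability one.

\section{Main Result}\label{sec:main}
\begin{theorem}\label{th:main}
Consider any unifilar FSC with $k$ states. Every $Q$-graph satisfies $\bar C\le U(\G)$. For each $0<\epsilon\le1$, the reverse estimate
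\[
U(\G)\le\bar C+\epsilon
\]
holds for an irreducible deterministic graph with at most $(9/\epsilon)^{k-1}$ nodes, and for a randomized graph with at most $(80/\sqrt\epsilon)^{k-1}$ nodes. In particular, if the channel is strongly connected, then
\begin{equation}\label{eq:formula}
\Cfb=\inf_{\G\text{ deterministic}}\ \max_{P_{S,Q,X}\text{ stationary}}I(X,S;Y|Q).
\end{equation}
\end{theorem}

\begin{remark}
The bound $\Cfb(s_0)\le U(\G)$ needs no connectivity, irreducibility or aperiodicity assumption.
\end{remark}

\subsection{Lower bound on capacity}
Call a pmf $P_{Q,S,X,Y,Q^+}$ \emph{invariant} if $P_{Y|Q,S,X}=W$, the pairs $(S^+,Q^+)$ and $(S,Q)$ have the same law, and
\[
S^+-Q^+-(Q,Y)
\]
is a Markov chain. When $Q^+=g(Q,Y)$, this is the BCJR-invariance of \cite{SPP,SHP}. Here $Q^+$ may be random and may depend on $(S,X)$.

Given a finite set $\mathcal R$ of pmfs on $\mathcal S$, let $L(\mathcal R)$ be the maximum of $I(X,S;Y|Q)$ over invariant pmfs with $\mathcal Q=\mathcal R$ and $P_{S|Q=r}=r$. Besides the channel law, the constraints are
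\begin{equation}\label{eq:lin}
P_{Q^+}=P_Q,\qquad P(r,s)=r(s)P(r),\qquad P(r,y,r^+,s^+)=r^+(s^+)P(r,y,r^+).
\end{equation}
They are linear, and the objective $H(Y|Q)-H(Y|X,S)$ is concave. Hence $L(\mathcal R)$ is the value of a convex program.

\begin{theorem}\label{th:lower}
For any unifilar FSC, every invariant pmf satisfies $I(X,S;Y|Q)\le\bar C$. For each $0<\epsilon\le1$ there is an explicit set $\mathcal R$, depending only on $k$ and $\epsilon$, with $|\mathcal R|\le(80/\sqrt\epsilon)^{k-1}$ and
\[
\bar C-\epsilon\le L(\mathcal R)\le\bar C .
\]
\end{theorem}
The proof appears in Appendix \ref{app:lower}. No search over graphs is needed, and for fixed $k$ the program has size polynomial in $|\mathcal X|$, $|\mathcal Y|$ and $1/\epsilon$.

\subsection{Optimality of the cardinality bounds}
\begin{theorem}\label{th:sharp}
For every $k\ge2$ there are a strongly connected unifilar FSC with $k$ states and a constant $c>0$ such that, whenever $|\mathcal Q|\le m$,
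\begin{align}
U(\G)&\ge\Cfb+c\,m^{-1/(k-1)}&&\text{for every deterministic graph},\label{eq:sharp1}\\
U(\G)&\ge\Cfb+c\,m^{-2/(k-1)}&&\text{for every randomized graph},\label{eq:sharp2}\\
I(X,S;Y|Q)&\le\Cfb-c\,m^{-2/(k-1)}&&\text{for every invariant pmf}.\label{eq:sharp3}
\end{align}
For this channel, the right side of \eqref{eq:spp} equals $U(\G)$ for every irreducible graph.
\end{theorem}
The channel is constructed in Section \ref{sec:hard}.

\begin{remark}
Randomized graphs were set aside in \cite{SHP} on the ground that, for a fixed input, the problem is concave in the kernel. Theorems \ref{th:main} and \ref{th:sharp} show that randomization does help once the input is maximized. It can reduce the required number of nodes to the order of its square root.
\end{remark}

\subsection{Channels that are not strongly connected}
\begin{theorem}\label{th:general}
For every unifilar FSC, $\bar C=\max_EC(E)$, where $E$ ranges over the end components. For every initial state,
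\begin{equation}\label{eq:general}
\Cfb(s_0)=\max_{T\text{ reachable from }s_0}\ \min_{s\in T}\kappa(s).
\end{equation}
\end{theorem}
The proof appears in Appendix \ref{app:general}. Theorems \ref{th:main} and \ref{th:lower} apply to each $C(E)$.

\begin{remark}
End components and reachability depend only on $f$ and on the zero pattern of $W$. Thus $\Cfb(s_0)$ can be computed to any accuracy for every unifilar FSC with rational $W$. This is consistent with the uncomputability result of \cite{GBSP}, where the entries of $W$ are computable reals and the zero pattern cannot be recognized.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{A two-state channel with no tight graph}
Let $\mathcal S=\mathcal X=\{0,1\}$, $\mathcal Y=\{0,1,\underline0,\underline1\}$, and
\[
W(\underline s|x,s)=\tfrac12,\qquad W(s|x,s)=\tfrac13,\qquad W(1-s|x,s)=\tfrac16 .
\]
After an underlined output the state becomes $x$; otherwise it is unchanged. The channel stores a bit and shows noisy copies of it, until it releases the bit and stores a new one.

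\begin{theorem}\label{th:storage}
This channel has $\Cfb=\frac12\ln2$. For every finite graph, deterministic or randomized, the bound \eqref{eq:spp} is strictly larger. Every BCJR-invariant input has $I(X,S;Y|Q)=0$.
\end{theorem}
\begin{proof}
The release times are independent of the message. Given these times and the past, the outputs up to the next release depend on the message only through the stored bit. Thus $C_n\le(n/2+1)\ln2$. Repeating each message bit until it is stored achieves $\frac12\ln2$.

Fix a graph, use i.i.d.\ uniform inputs, and extend any stationary law of $(S,Q)$ to a two-sided stationary process. Let $\ell$ be the number of zeros minus the number of ones since the last release before time $1$. The stored bit is fair and independent of everything up to that release. Hence the odds of $S_0=0$ given $(Y_{-\infty}^0,Q_0)$ are $2^\ell$. The conditional law of $Y_1$ is therefore a function of $Y^0_{-\infty}$ that takes infinitely many values with positive probability. It cannot be a function of $Q_0$, so
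\begin{align*}
I(X,S;Y|Q)&>H(Y_1|Y^0_{-\infty})-H(Y_1|X_1,S_0)\\
&=\lim_n\tfrac1nI(X^n,S_0;Y^n)\ \ge\ \tfrac12\ln2 .
\end{align*}
The last step holds because the outputs reveal asymptotically half of the inputs.

For a BCJR-invariant input, the output $0$ leads from a node of positive probability to another such node, with twice the odds of $S=0$. There are finitely many nodes, so all odds are $0$ or $\infty$. Then $Q$ determines $S$. Since $W$ does not depend on $x$, the mutual information is zero.
\end{proof}

\subsection{A channel with the slowest convergence (proof of Theorem \ref{th:sharp})}\label{sec:hard}
We design the channel so that its optimal output law is controlled by a vector $\eta_t$ that is uniform on a $d$-dimensional body. A graph must then quantize $\eta_t$.

\textbf{Admissible laws:} Let $\mathcal S=\mathbb Z_k$ and $\mathcal B=\{0,1\}^d$. The output is
\[
Y=(B,A,J,N)\in\mathcal B\times\mathbb Z_k\times\mathbb Z_k\times\{0,1\}.
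\]
For a small $\gamma>0$ and $w\in\mathbb R^d$, put $v_w=\gamma(w_1,\dots,w_d,-\sum_iw_i)\in\mathbb R^{\mathcal S}$. For a law $\omega$ of $(Y,S^+)$ with marginals $\omega_A$ and $\omega_{S^+}$, define
\[
\Phi(\omega)=u+2(\omega_A-u)+\tfrac12(\omega_{S^+}-u).
\]
Given a constant $H_0$, call $\omega$ \emph{admissible at $s$} if $B$ is uniform, $S^+$ is a function of $Y$, and
\begin{equation}\label{eq:adm}
\Phi(\omega)=e_s,\qquad H(Y)=H_0-\E\,v_B(S^+).
\end{equation}
The first identity implies that, for every zero-sum vector $\eta$,
\begin{equation}\label{eq:mean}
\E\big[2\eta(A)+\tfrac12\eta(S^+)\big]=\eta(s).
\end{equation}
Let $\omega_0$ be the uniform law, and let $\mathbb A$ be the affine space of signed measures on $\mathcal Y\times\mathcal S$ whose $B$-marginal is the uniform pmf.

\begin{lemma}\label{lem:adm}
There are $H_0$, $\gamma_0>0$ and a polytope $\Pi\subset\mathbb A$ of positive pmfs, with $\omega_0$ in its interior relative to $\mathbb A$, such that the following holds for all $\gamma\le\gamma_0$. Each $\omega\in\Pi$ is a finite mixture of admissible laws. For each $s$, the laws admissible at $s$ in this mixture together charge every pair $(y,s^+)$.
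\end{lemma}
The proof appears in Appendix \ref{app:adm}.

\textbf{The channel:} Let $\Gamma=\{-v_w:w\in[0,2]^d\}$. If $\eta$ is uniform on $\Gamma$ and $B$ is independent and uniform, then $\eta/2-v_B$ is again uniform on $\Gamma$. For $\eta\in\Gamma$ and $y=(b,a,j,\nu)$, define the pmf
\[
R_\eta(y)=e^{-2\eta(a)}/Z(\eta).
\]
By the contraction principle, there is a unique continuous $\beta:\Gamma\to\mathbb R^{\mathcal S}$ with
\[
\beta(\eta)=u+2\big((R_\eta)_A-u\big)+\tfrac12\,\E\big[\beta(\eta/2-v_B)-u\big].
\]
Its entries sum to one, and it tends uniformly to $u$ as $\gamma\to0$. Put
\[
\omega_\eta(y,s^+)=R_\eta(y)\,\beta(\eta/2-v_b)(s^+).
\]
Then $\omega_\eta\in\mathbb A$ and $\Phi(\omega_\eta)=\beta(\eta)$. Fix $\gamma\le\gamma_0$ so small that $2\omega_\eta-\omega_0\in\Pi$ for all $\eta\in\Gamma$.

Decompose each vertex of $\Pi$ by Lemma \ref{lem:adm}. The inputs at state $s$ are the laws $\omega_{s,x}$ that occur and are admissible at $s$; input $x$ generates $(Y,S^+)\sim\omega_{s,x}$. This is a unifilar FSC. Every $(y,s^+)$ is possible from every state. Hence the channel is strongly connected, and its coupled graph with any irreducible $Q$-graph is irreducible.

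The convex hull of the $\omega_{s,x}$ contains $\Pi$. So $\omega_0$ is a mixture of all of them, with weights at least $2c_0$ for some $c_0>0$. Averaging this mixture with one for $2\omega_\eta-\omega_0$ gives
\begin{equation}\label{eq:mix}
\omega_\eta=\sum_{s,x}p_\eta(s,x)\,\omega_{s,x},\qquad p_\eta(s,x)\ge c_0 .
\end{equation}
A triangulation of $\Pi$ makes $p_\eta$ measurable in $\eta$. Applying $\Phi$ to \eqref{eq:mix} shows that the $S$-marginal of $p_\eta$ is $\beta(\eta)$.

\textbf{Capacity:} Draw $\eta_0$ uniformly from $\Gamma$ and set $\eta_t=\eta_{t-1}/2-v_{B_t}$. Under any encoder, even one that sees $\eta_0$, the symbol $B_t$ is uniform and independent of the past. Thus every $\eta_t$ is uniform on $\Gamma$. By \eqref{eq:adm} and \eqref{eq:mean}, for all $s,x,\eta$,
\[
D(W_{s,x}\|R_\eta)+\E\big[(\eta/2-v_B)(S^+)\big]=\eta(s)+\ln Z(\eta)-H_0 .
\]
Let $C^*=\E\ln Z(\eta_0)-H_0$. Telescoping gives, for every encoder,
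\begin{equation}\label{eq:tele}
\sum_{t=1}^n\E\,D(W_{S_{t-1},X_t}\|R_{\eta_{t-1}})=nC^*+O(1).
\end{equation}
For an encoder independent of $\eta_0$, the left side is at least \eqref{eq:tree}. Hence $\Cfb\le C^*$.

Now consider the \emph{reference encoder}, with $S_0\sim\beta(\eta_0)$ and $X_t\sim p_{\eta_{t-1}}(\cdot|S_{t-1})$. By \eqref{eq:mix} and induction, given $(\eta_0,Y^{t-1})$ we have $(S_{t-1},X_t)\sim p_{\eta_{t-1}}$ and $Y_t\sim R_{\eta_{t-1}}$. The left side of \eqref{eq:tele} then equals $I(M,S_0;Y^n|\eta_0)$. By \eqref{eq:logk}, $\Cfb=C^*$.

\textbf{Quantization:} There is $c_1>0$ such that, for $\eta$ uniform on $\Gamma$, any $m$ vectors $\xi_i$ and any $m$ pmfs $R_i$,
\begin{equation}\label{eq:quant}
\E\min_i\|\eta-\xi_i\|_\infty\ge c_1m^{-1/d},\qquad \E\min_i\|R_\eta-R_i\|_1\ge c_1m^{-1/d}.
\end{equation}
Indeed, $\eta$ is a Lipschitz function of $R_\eta$ on $\Gamma$. So for each $i$, either distance is at most $\theta$ with probability $O(\theta^d)$, and a union bound applies. By Pinsker's inequality, the expected least divergence between $R_\eta$ and the $R_i$, in either order, is at least $\frac12c_1^2m^{-2/d}$.

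\textbf{Proof of \eqref{eq:sharp3}:} Given an invariant pmf, run the stationary process of Appendix \ref{app:lower} with an independent $\eta_0$. Given $\eta_0$ and the past outputs and nodes, $Y_t$ has law $P_{Y|Q=Q_{t-1}}$. The $t$th term of \eqref{eq:tele} is therefore
\[
I(X,S;Y|Q)+\E\,D(P_{Y|Q=Q_{t-1}}\|R_{\eta_{t-1}}),
\]
and \eqref{eq:sharp3} follows from \eqref{eq:quant}.

\textbf{Proof of \eqref{eq:sharp2}:} Take a certificate of level $\rho$ on $\G$. By Lemma \ref{lem:dual} in Section \ref{sec:proof}, it suffices to bound $\rho$ from below. Run the graph from a fixed node on the outputs of the reference encoder. Conditioning also on the past nodes does not change the law $p_{\eta_{t-1}}$ of $(S_{t-1},X_t)$. Summing \eqref{eq:cert} and using \eqref{eq:tele} yields
\begin{equation}\label{eq:gap}
\rho-\Cfb=\frac1n\sum_{t=1}^n\E\big[\Delta(Q_{t-1},S_{t-1},X_t)+D(R_{\eta_{t-1}}\|R_{Q_{t-1}})\big]+O(1/n).
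\end{equation}
Since $\Delta\ge0$, the estimate \eqref{eq:quant} proves \eqref{eq:sharp2}.

\textbf{Proof of \eqref{eq:sharp1}:} Let $\G$ be deterministic. Put $\Delta_q=\max_{s,x}\Delta(q,s,x)$, let $\bar h_q$ be the average entry of $h_q$, and let $\hat h_q=h_q-\bar h_q\mathbf 1$. Define
\[
\phi_q(y,s^+)=-\ln R_q(y)+h_{g(q,y)}(s^+)+v_b(s^+)-2\hat h_q(a)-\tfrac12\hat h_q(s^+).
\]
By \eqref{eq:adm} and \eqref{eq:mean}, the mean of $\phi_q$ under $\omega_{s,x}$ is $\rho+H_0+\bar h_q-\Delta(q,s,x)$. Its mean thus varies by at most $\Delta_q$ over $\Pi$.

There is $\delta>0$ such that moving mass $\delta$ in $\omega_0$ from any $(y,s')$ to any $(y,s'')$ gives a point of $\Pi$. Hence $\phi_q(y,\cdot)$ has oscillation at most $\Delta_q/\delta$. Up to an additive constant, $\phi_q(y,\cdot)$ is the zero-sum vector $\hat h_{g(q,y)}+v_b-\hat h_q/2$. That vector therefore has sup norm at most $\Delta_q/\delta$, and
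\[
\|\hat h_{Q_t}-\eta_t\|_\infty\le\tfrac12\|\hat h_{Q_{t-1}}-\eta_{t-1}\|_\infty+\Delta_{Q_{t-1}}/\delta .
\]
Consequently,
\begin{align*}
c_1m^{-1/d}&\stackrel{(a)}\le\frac1n\sum_{t=1}^n\E\|\hat h_{Q_t}-\eta_t\|_\infty
\stackrel{(b)}\le\frac2{\delta n}\sum_{t=1}^n\E\Delta_{Q_{t-1}}+O(1/n)\\
&\stackrel{(c)}\le\frac{2(\rho-\Cfb)}{\delta c_0}+O(1/n),
\end{align*}
where $(a)$ is \eqref{eq:quant}, $(b)$ sums the preceding recursion, and $(c)$ follows from \eqref{eq:gap} and $p_\eta\ge c_0$. The constants $c_0,c_1,\delta$ depend only on the channel. Letting $n\to\infty$ completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
The proof has three steps. The first identifies $U(\G)$ with the best level of a certificate.
\begin{lemma}[Step 1]\label{lem:dual}
For every graph, $U(\G)$ is the infimum of the levels of certificates on $\G$. Moreover, $\limsup_nC_n/n\le U(\G)$.
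\end{lemma}
The second step gives a nearly optimal certificate on a very large graph.
\begin{lemma}[Step 2]\label{lem:block}
For every $n$, some deterministic graph has a certificate of level $\rho_n=(C_n+\ln(k+1))/n$.
\end{lemma}
The third step removes the dependence on the size of that graph.
\begin{lemma}[Step 3]\label{lem:compress}
Suppose that a deterministic graph has a certificate of level $\rho$, and let $0<\epsilon\le1$. Then a deterministic graph with at most $(9/\epsilon)^d$ nodes has a certificate of level $\rho+\ln(1+\epsilon)$. A randomized graph with at most $(80/\sqrt\epsilon)^d$ nodes has one of level $\rho+3\epsilon/4$.
\end{lemma}
Both increments are strictly smaller than $\epsilon$, and $\liminf_n\rho_n=\bar C$. A suitable $n$ therefore gives the graphs in Theorem \ref{th:main}. A certificate restricts to any closed communicating class of nodes, so the graphs can be taken irreducible. Finally, \eqref{eq:formula} follows from Theorem \ref{th:known}.

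\subsection{Proof of Lemma \ref{lem:dual} (Step 1)}
For every $P_{S,Q,X}$,
\[
I(X,S;Y|Q)=\inf_{\{R_q\}\text{ positive}}\ \sum_{s,q,x}P(s,q,x)D(W_{s,x}\|R_q).
\]
The sum is linear in $P$, and convex and continuous in $\{R_q\}$. The stationary polytope is compact, so Sion's minimax theorem lets us exchange the maximum over $P$ with the infimum. For fixed $\{R_q\}$, the maximum is a linear program. Its dual minimizes $\rho$ subject to \eqref{eq:cert}, where $\rho$ is the multiplier of the normalization and $h_q(s)$ are the multipliers of stationarity. This proves the first claim.

Now fix a certificate, an initial state and a random tree $M$. Run the graph on the outputs from any node, with independent randomness. Then
\[
I(M;Y^n)\stackrel{(a)}\le\sum_{t=1}^n\E\,D(W_{S_{t-1},X_t}\|R_{Q_{t-1}})\stackrel{(b)}\le n\rho+\E\big[h_{Q_0}(S_0)-h_{Q_n}(S_n)\big].
\]
Here $(a)$ follows from \eqref{eq:tree} and
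\[
H(Y_t|Y^{t-1})=H(Y_t|Y^{t-1},Q_{t-1})\le-\E\ln R_{Q_{t-1}}(Y_t),
\]
and $(b)$ sums \eqref{eq:cert}. Thus $C_n\le n\rho+O(1)$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:block} (Step 2)}
The capacity-achieving output law $P_s^*$ of the memoryless channel $\tau\mapsto P_{\tau,s}$ satisfies $D(P_{\tau,s}\|P^*_s)\le C_n(s)$ for all $\tau$. Let $R$ be the equal mixture of these $k$ laws and the uniform law on $\mathcal Y^n$. Then $R$ is positive, and $D(P_{\tau,s}\|R)\le n\rho_n$ for all $\tau,s$.

For an output word $w$ with $|w|\le n$, let $R^w$ be the conditional law under $R$ of the remaining outputs, and let $R_w$ be that of the next output. Define
\[
h_w(s)=\max_\tau D(P_{\tau,s}\|R^w)-(n-|w|)\rho_n ,
\]
where $\tau$ has depth $n-|w|$. The chain rule gives, for $|w|<n$,
\[
\rho_n+h_w(s)=\max_x\Big\{D(W_{s,x}\|R_w)+\sum_yW(y|x,s)\,h_{wy}(f(s,x,y))\Big\}.
\]
Take the words of length less than $n$ as nodes. Let $g(w,y)=wy$, except that words of length $n$ are replaced by the empty word. Since $h_\emptyset\le0=h_w$ for $|w|=n$, this replacement does not increase the right side. Hence \eqref{eq:cert} holds. \hfill$\blacksquare$

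\subsection{Proof of Lemma \ref{lem:compress} (Step 3)}
Put $z_q=e^{-h_q}$. Let $K$ be the set of nonnegative vectors that are dominated by a convex combination of the $z_q$. It is compact, convex and closed downwards.

\subsubsection{Extending the certificate to $K$}
We claim that for each positive $z\in K$ there are a positive pmf $R$ and positive vectors $z^y\in K$, $y\in\mathcal Y$, such that, for all $s,x$,
\begin{equation}\label{eq:expand}
z(s)\le e^\rho\prod_{y:\,W(y|x,s)>0}\left(\frac{R(y)\,z^y(f(s,x,y))}{W(y|x,s)}\right)^{W(y|x,s)} .
\end{equation}
For $z=z_q$, $R=R_q$ and $z^y=z_{g(q,y)}$, this is \eqref{eq:cert} exponentiated. For $z\le\sum_q\lambda_qz_q$, take
\[
R(y)=\sum_q\lambda_qR_q(y),\qquad z^y=\sum_q\frac{\lambda_qR_q(y)}{R(y)}\,z_{g(q,y)}\in K .
\]
The right side of \eqref{eq:expand} is a weighted geometric mean, and hence concave, in the vectors $R(y)z^y$. These vectors are the $\lambda$-averages of $R_q(y)z_{g(q,y)}$, which proves the claim.

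Call a finite set $\mathcal Z\subset K$ of positive vectors a \emph{$\theta$-net} if each positive $z\in K$ admits a pmf $\mu_z$ on $\mathcal Z$ with
\begin{equation}\label{eq:net}
\sum_{z'\in\mathcal Z}\mu_z(z')\ln z'(s)\ge\ln z(s)-\theta\qquad\text{for all }s .
\end{equation}
Given such a net, take $\mathcal Z$ as the node set. At node $z$, use the vector $-\ln z$, the pmf $R$ from \eqref{eq:expand}, and the kernel $g(\cdot|z,y)=\mu_{z^y}$. By \eqref{eq:expand} and \eqref{eq:net}, this is a certificate of level $\rho+\theta$. The graph is deterministic if all $\mu_z$ are point masses. It remains to construct the nets.

For a positive pmf $r$ on $\mathcal S$, let $\zeta_r$ maximize $\sum_sr(s)\ln z(s)$ over $K$. This is the problem that defines the entropy of a convex corner \cite{CKLMS}. The vector $\zeta_r$ is positive, and differentiation in the direction $z-\zeta_r$ gives
\begin{equation}\label{eq:fair}
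\sum_sr(s)\frac{z(s)}{\zeta_r(s)}\le1\qquad\text{for all }z\in K .
\end{equation}

\subsubsection{The deterministic net}
Multiplicative covers of convex sets are also studied in \cite{CLMQZ}; we give a direct construction. Number the states $1,\dots,k$, and put $\zeta=\zeta_u$. For each $i\in\mathbb Z^d_{\ge0}$ with $\sum_si_s\le k/\epsilon$, consider the points of $K$ whose first $d$ coordinates are
\[
\frac{\epsilon(i_s+1)}{1+\epsilon}\,\zeta(s),\qquad s\le d .
\]
If one of them is positive, put the one with the largest last coordinate in $\mathcal Z$. Since $k\le2d$, \eqref{eq:count} gives $|\mathcal Z|\le(3e/\epsilon)^d\le(9/\epsilon)^d$.

Given a positive $z\in K$, let $i_s=\lfloor z(s)/(\epsilon\zeta(s))\rfloor$ for $s\le d$. By \eqref{eq:fair}, $\sum_si_s\le k/\epsilon$. The point $(z+\epsilon\zeta)/(1+\epsilon)$ lies in $K$, and its first $d$ coordinates are at least those displayed. Since $K$ is closed downwards, $\mathcal Z$ contains a point $z'$ with index $i$ and $z'(k)\ge z(k)/(1+\epsilon)$. The choice of $i$ gives the same inequality in the other coordinates. Thus \eqref{eq:net} holds with a point mass and $\theta=\ln(1+\epsilon)$.

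\subsubsection{The randomized net}
We use the following grid, which is constructed in Appendix \ref{app:grid}.
\begin{lemma}\label{lem:grid}
For $0<\epsilon\le1$ there is a set $\mathcal R$ of at most $(80/\sqrt\epsilon)^d$ pmfs on $\mathcal S$ such that, for every pmf $\beta$:
\begin{enumerate}
\item[(i)] $D(\beta\|r)\le3\epsilon/4$ for some positive $r\in\mathcal R$;
\item[(ii)] $\beta=\sum_{r\in\mathcal R}\lambda_rr$ for some pmf $\lambda$ with $\sum_r\lambda_rD(r\|\beta)\le\epsilon$.
\end{enumerate}
\end{lemma}
Let $\mathcal Z=\{\zeta_r:r\in\mathcal R\text{ positive}\}$. For a positive $z\in K$ and any pmf $\beta$, Jensen's inequality and \eqref{eq:fair} give
\[
\sum_s\beta(s)\ln\frac{z(s)}{\zeta_r(s)}
=D(\beta\|r)+\sum_{s:\,\beta(s)>0}\beta(s)\ln\frac{r(s)z(s)}{\beta(s)\zeta_r(s)}\le D(\beta\|r).
\]
So in the matrix game with payoff $\ln(z(s)/\zeta_r(s))$, each mixed strategy $\beta$ of the maximizer has a reply $r$ with payoff at most $3\epsilon/4$. The minimax theorem provides one mixture of replies that achieves this against every $s$. This is \eqref{eq:net} with $\theta=3\epsilon/4$. Replacing a node by a dominating mixture of nodes is a device from finite-state control \cite{PB}. \hfill$\blacksquare$

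\section{Conclusions}\label{sec:concl}
The $Q$-graph bound characterizes the feedback capacity of strongly connected unifilar channels as an infimum that need not be attained. With $k$ states, accuracy $\epsilon$ requires in the worst case $\Theta(\epsilon^{-(k-1)})$ deterministic nodes or $\Theta(\epsilon^{-(k-1)/2})$ randomized nodes. A convex lower bound converges at the latter rate, and end components extend the characterization to all unifilar channels.

The constants were not optimized, and the alphabets in Theorem \ref{th:sharp} grow with $k$. Faster convergence may be possible when the input and output alphabets are small. Our negative results concern $Q$-graph bounds and do not exclude single-letter formulas of other kinds.

\appendices
\section{Proof of Lemma \ref{lem:grid}}\label{app:grid}
We use a grid of squares, as in the divergence coverings of \cite{TP}. Let $\Lambda=4k/\epsilon$, and for a pmf $\beta$ write $t_s=\sqrt{\Lambda\beta(s)}$. Let $\mathcal J$ consist of the integer vectors $j$ such that, for some $\beta$, $j_s\in\{\lfloor t_s\rfloor,\lfloor t_s\rfloor+1\}$ for all $s$. These vectors are nonzero, since some $t_s\ge2$. Put $\xi(s)=j_s^2/\Lambda$ and $|\xi|=\sum_s\xi(s)$, and let $\mathcal R$ be the set of resulting pmfs $\xi/|\xi|$.

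\textbf{Size:} Two vectors $j,j'\in\mathcal J$ cannot satisfy $j'\ge j+2\cdot\mathbf 1$. Otherwise $t'_s\ge j'_s-1\ge j_s+1>t_s$ for all $s$, although both sums of squares equal $\Lambda$. So the map $j\mapsto j-(\min_sj_s)\mathbf 1$ is at most two-to-one. Its values have a zero coordinate and sum at most $\sqrt{k\Lambda}+k\le6d/\sqrt\epsilon$. By \eqref{eq:count} and $2k\le4^d$,
\[
|\mathcal R|\le2k\,(7e/\sqrt\epsilon)^d\le(80/\sqrt\epsilon)^d .
\]

\textbf{Part (i):} Take $j_s=\lfloor t_s\rfloor+1$. The inequality $\ln a\le a-1$ gives
\begin{align*}
D\big(\beta\,\big\|\,\xi/|\xi|\big)&\le\frac1\Lambda\sum_s\Big[2t_s^2\ln\frac{t_s}{j_s}-t_s^2+j_s^2\Big]\\
&\le\frac1\Lambda\sum_s\frac{(j_s-t_s)^2(j_s+2t_s)}{j_s}\le\frac{3k}\Lambda=\frac{3\epsilon}4 .
\end{align*}

\textbf{Part (ii):} Choose each $j_s$ at random between its two values so that $\E\xi=\beta$. Then $\E|\xi|=1$, and $\beta$ is the mixture of the pmfs $\xi/|\xi|$ with weights tilted by $|\xi|$. Since $\E[|\xi|\ln|\xi|]\ge0$, the average divergence is at most
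\[
\sum_{s:\,\beta(s)>0}\E\Big[\xi(s)\ln\frac{\xi(s)}{\beta(s)}\Big].
\]
If $i=\lfloor t_s\rfloor\ge1$, the $s$th term is at most $\mathrm{Var}(\xi(s))/\beta(s)\le(2i+1)^2/(4\Lambda i^2)\le9/(4\Lambda)$. If $i=0$, it equals $t_s^2\ln(1/t_s^2)/\Lambda\le1/\Lambda$. The sum is less than $\epsilon$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}
\textbf{Validity:} Given an invariant pmf $P$, draw $(S_0,Q_0)\sim P_{S,Q}$. At time $t$ the encoder sends $X_t\sim P(\cdot|Q_{t-1},S_{t-1})$. After seeing $Y_t$, it privately draws $Q_t\sim P(\cdot|Q_{t-1},S_{t-1},X_t,Y_t)$. This process is stationary.

We claim that the law of $S_t$ given $(Y^t,Q_0^t)$ is $P_{S|Q=Q_t}$. If this holds at time $t-1$, then $(S_{t-1},X_t,Y_t,Q_t)$ has law $P(\cdot|Q=Q_{t-1})$ given $(Y^{t-1},Q_0^{t-1})$. The Markov chain and stationarity then give the claim at time $t$. It follows that
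\[
H(Y_t|Y^{t-1})\ge H(Y_t|Y^{t-1},Q_0^{t-1})=H(Y|Q).
\]
Therefore
\begin{equation}\label{eq:valid}
nI(X,S;Y|Q)\le I(M,S_0;Y^n)\le C_n+\ln k ,
\end{equation}
which proves the first claim.

\textbf{Accuracy:} Take $\mathcal R$ from Lemma \ref{lem:grid}, and let $s_0$ and $M$ attain $C_n$. We reveal a little side information to keep the posterior of the state in $\mathcal R$. This is related to grid interpolation for partially observed MDPs \cite{Lov}.

For $t=0,\dots,n$, let $\beta_t$ be the law of $S_t$ given $(Y^t,Q_0^{t-1})$. Split it as in Lemma \ref{lem:grid}(ii). Using fresh randomness, set $Q_t=r$ with probability $\lambda_rr(S_t)/\beta_t(S_t)$. Then the law of $S_t$ given $(Y^t,Q_0^t)$ is $Q_t$ itself, and
\[
I(M;Q_t|Y^t,Q_0^{t-1})\le I(S_t;Q_t|Y^t,Q_0^{t-1})\le\epsilon .
\]
By the chain rule,
\[
C_n\le I(M;Y^n,Q_0^{n-1})\le n\epsilon+\sum_{t=1}^n\big[H(Y_t|Q_{t-1})-H(Y_t|X_t,S_{t-1})\big].
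\]
Average the laws of $(Q_{t-1},S_{t-1},X_t,Y_t,Q_t)$ over $t=1,\dots,n$. The average obeys the channel law and the last two constraints in \eqref{eq:lin}. It satisfies the first constraint up to $1/n$ in each entry. By concavity, its objective is at least $C_n/n-\epsilon$. Any limit point as $n\to\infty$ is feasible and has objective at least $\bar C-\epsilon$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:adm}}\label{app:adm}
We split a pmf $\omega\in\mathbb A$ near $\omega_0$ three times.

First, for $\sigma:\mathcal B\to\mathbb Z_k$, let $\omega^\sigma$ be the law under which $B$ is uniform and, given $B=b$, the other variables have law $\omega(\cdot\,|B=b,\ S^+-J=\sigma(b))$. Then $\omega$ is the mixture of the $\omega^\sigma$ with the positive weights $\prod_b\omega(S^+-J=\sigma(b)|B=b)$. Under $\omega^\sigma$ we have $S^+=J+\sigma(B)$. We keep this relation and modify only the law of $Y$ from now on.

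Second, $\beta=\Phi(\omega^\sigma)$ is close to $u$, so it is a positive pmf. Obtain $\omega^{\sigma,s}$ by adding to the law of $Y$ the product of the signed measure $(e_s-\beta)/2$ in the coordinate $A$ and the uniform law of $(B,J,N)$. The law of $(B,S^+)$ is unchanged. Hence $\Phi(\omega^{\sigma,s})=e_s$ and $\omega^\sigma=\sum_s\beta(s)\omega^{\sigma,s}$.

Third, for $|t|\le1/3$, add $t(-1)^\nu\omega^{\sigma,s}(b,a,j)$ to the probability of $(b,a,j,\nu)$. The law of $(B,A,J,S^+)$ does not change, so neither do $\Phi$ and $\E v_B(S^+)$.

If $\omega=\omega_0$, the four output coordinates are now independent. The pair $(B,J)$ is uniform, $A\sim(e_s+u)/2$, and $P(N=0)=\frac12+t$. All outputs have positive probability, and $H(Y)=H_1+H_2(\frac12+t)$ with $H_1$ independent of $\sigma$ and $s$. Set $H_0=H_1+H_2(\frac34)$.

By continuity, for $\omega$ in a neighborhood of $\omega_0$ and all small $\gamma$, every output still has positive probability. Moreover, $H(Y)$ is above $H_0-\E v_B(S^+)$ at $t=0$ and below it at $t=\pm1/3$. Equality therefore holds at some $t_-<0<t_+$. The two corresponding laws are admissible at $s$, and $\omega^{\sigma,s}$ is a mixture of them. As $\sigma$ varies, they charge every $(y,s^+)$. Take $\Pi$ to be a small polytope around $\omega_0$ inside this neighborhood. \hfill$\blacksquare$

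\section{Proof of Theorem \ref{th:general}}\label{app:general}
\textbf{The value of $\bar C$:} Clearly $\bar C\ge C(E)$ for each $E$. Conversely, take an invariant pmf with $I(X,S;Y|Q)\ge\bar C-\epsilon$. The kernel $P_{S^+|S}$ has stationary law $P_S$, so the support of $P_S$ splits into closed communicating classes. With the inputs of positive probability, each class is an end component. The process in Appendix \ref{app:lower} stays in the component of $S_0$ and uses only its inputs. Thus $C_n$ in \eqref{eq:valid} can be replaced by the largest corresponding quantity of an end component. Theorem \ref{th:known} gives $\bar C-\epsilon\le\max_EC(E)$.

Let $\alpha$ be the right side of \eqref{eq:general}. Under a fixed stationary input rule, the state almost surely enters a recurrent class, which is an end component. Hence $\alpha\ge0$.

\textbf{Achievability:} Let $T$ attain $\alpha>0$, and fix $0<\alpha'<\alpha$ and $\delta>0$. Choose a steering rule that visits $T$ by some time $t_0$ with probability at least $1-\delta$. For each $s\in T$ and large $n$, there is a code of length $n$ for initial state $s$, with at least $e^{n\alpha'}$ messages and average error at most $\delta$. There are at most $\ell=k(t_0+1)$ pairs $(t,s)$ with $t\le t_0$ and $s\in T$.

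Use $\lfloor\delta e^{n\alpha'}/\ell\rfloor$ messages. For each pair $(t,s)$, independently choose a uniformly random injection from these messages into those of the code for $s$. The encoder steers until it first visits $T$, and then uses the code and injection of the pair that occurred. The receiver runs the decoder of every pair on the corresponding window. It accepts if exactly one result lies in the image of its injection.

Given the true pair, the other injections are independent of the output. So each wrong pair is accepted with probability at most $\delta/\ell$. The total error is at most $3\delta$ on average, and hence for some choice of injections. The length is $n+t_0$, which proves $\Cfb(s_0)\ge\alpha$.

\textbf{Converse:} The set $T=\{s:\kappa(s)>\alpha\}$ is not reachable from $s_0$. In a finite MDP, the supremum of the probability of visiting a set is attained \cite[Ch.~10]{BK}. So every encoder visits $T$ with probability at most some $p<1$.

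Modify the channel by making each state of $T$ absorbing, with a constant output. An end component of the new channel is either one absorbing state or an original end component disjoint from $T$. By the first part of the proof, the new channel has $\bar C\le\alpha$. For any $\delta>0$, Lemma \ref{lem:block} gives it a certificate of level $\rho\le\alpha+\delta$ on a deterministic graph.

Consider a code on the new channel. For each message, \eqref{eq:cert} shows that
\[
\sum_{i=1}^t\ln\frac{W(Y_i|X_i,S_{i-1})}{R_{Q_{i-1}}(Y_i)}+h_{Q_t}(S_t)-t\rho
\]
is a supermartingale with bounded increments. By Azuma's inequality, the likelihood of $Y^n$ exceeds $e^{n(\alpha+2\delta)}\prod_iR_{Q_{i-1}}(Y_i)$ with probability $o(1)$, uniformly over codes and messages. The product is a pmf on $\mathcal Y^n$, and the decoding regions are disjoint. A code with at least $e^{n(\alpha+3\delta)}$ messages is therefore decoded correctly with probability at most $o(1)+e^{-n\delta}$.

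The two channels agree until $T$ is visited. On the original channel, such a code succeeds with probability at most $p+o(1)$. Hence $\Cfb(s_0)\le\alpha+3\delta$ for every $\delta>0$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{PCVW} H. H. Permuter, P. Cuff, B. Van Roy and T. Weissman, ``Capacity of the trapdoor channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 7, 2008.
\bibitem{SPP} O. Sabag, H. H. Permuter and H. D. Pfister, ``A single-letter upper bound on the feedback capacity of unifilar finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 3, 2017; arXiv:1604.01878.
\bibitem{SHP} O. Sabag, B. Huleihel and H. H. Permuter, ``Graph-based encoders and their performance for finite-state channels with feedback,'' \emph{IEEE Trans. Commun.}, vol. 68, no. 4, 2020; arXiv:1907.08063.
\bibitem{HSAP} B. Huleihel, O. Sabag, Z. Aharoni and H. H. Permuter, ``The duality upper bound for finite-state channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 71, no. 5, 2025.
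\bibitem{survey} D. Tsur, O. Sabag, N. Kashyap, H. Permuter and G. Kramer, ``Directed information: Estimation, optimization and applications in communications and causality,'' arXiv:2602.09711, 2026.
\bibitem{dA} L. de Alfaro, \emph{Formal Verification of Probabilistic Systems}, Ph.D. thesis, Stanford University, 1997.
\bibitem{BK} C. Baier and J.-P. Katoen, \emph{Principles of Model Checking}. MIT Press, 2008.
\bibitem{GBSP} A. Grigorescu, H. Boche, R. F. Schaefer and H. V. Poor, ``Capacity of finite state channels with feedback: Algorithmic and optimization theoretic properties,'' arXiv:2201.11639, 2022.
\bibitem{CKLMS} I. Csisz\'ar, J. K\"orner, L. Lov\'asz, K. Marton and G. Simonyi, ``Entropy splitting for antiblocking corners and perfect graphs,'' \emph{Combinatorica}, vol. 10, 1990.
\bibitem{CLMQZ} S. Compton, G. Lugosi, J. Mourtada, J. Qian and N. Zhivotovskiy, ``Ratio covers of convex sets and optimal mixture density estimation,'' arXiv:2602.16142, 2026.
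\bibitem{PB} P. Poupart and C. Boutilier, ``Bounded finite state controllers,'' in \emph{Advances in Neural Information Processing Systems 16}, 2003.
\bibitem{TP} J. Tang and Y. Polyanskiy, ``Capacity of noisy permutation channels,'' arXiv:2111.00559, 2021.
\bibitem{Lov} W. S. Lovejoy, ``Computationally feasible bounds for partially observed Markov decision processes,'' \emph{Oper. Res.}, vol. 39, no. 1, 1991.
\end{thebibliography}
\end{document}
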